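\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{times}
\numberwithin{equation}{section}

\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\rot}{{\rm rot}\,}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\Sol}{\mathcal S}

\title{Steady compressible Navier-Stokes flow in the plane:\\
strong solutions and generic finiteness for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

We study two dimensional steady flows of a viscous barotropic fluid with slip boundary conditions,
with or without inflow, for data of arbitrary size. We prove that every weak solution whose density
is bounded above and away from zero is strong: $(v,\rho)\in W^2_q\times W^1_q$ for some $q>1$.
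Stagnation points and closed streamlines are allowed. We then prove a compressible counterpart of
the Foias-Temam theorem. For a generic force all such solutions are locally unique, persist under
perturbations of the data, and are finite in number under any given bounds. The main tool is a
subexponential bound for the mean gradient of a planar flow. We also obtain strong solutions for
large data in closed domains and in a channel, with cavitation as the only possible obstruction.

\section{Introduction and main results}

Steady compressible flows have been studied in two rather separate ways. Regular solutions, with
a density that has an integrable gradient, are constructed by perturbation and are locally unique.
For impermeable boundaries we refer to Beir\~ao da Veiga \cite{BdV}, and for large forces balanced
by a small Mach number to Choe and Jin \cite{CJ}. Problems with inflow were treated by Valli and
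Zaj\k{a}czkowski \cite{VZ} and by Kweon and Kellogg \cite{KK}. Piasecki \cite{Pi} combined the inflow
condition with slip conditions and proved existence and local uniqueness in $W^2_p\times W^1_p$
near a constant flow in a square. Poiseuille type flows and more general domains were considered,
again for small perturbations, by Mucha and Piasecki \cite{MP1}, \cite{MP2}.

For large data one has weak solutions, beginning with the work of Lions \cite{Li}; see \cite{FN} for
flows with inflow. In plane domains with impermeable slip walls Mucha and Pokorn\'y \cite{MPo}
obtained solutions with bounded density. In the presence of vacuum the density may be discontinuous.
If it is bounded away from zero, then a theorem of Lions \cite[Chapter 6]{Li} shows that it is
H\"older continuous. \L asica \cite{La} constructed such solutions for arbitrary forces when the
pressure is singular at vacuum. These results are the closest to ours.

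H\"older continuity is not enough to compare two solutions, because the equation for their
difference contains the term $(v_1-v_2)\cdot\nabla\rho_2$. To our knowledge it has remained unknown
whether a general large solution has a density gradient at all, and whether solutions are isolated.
For incompressible fluids Foias and Temam \cite{FT} proved that there are finitely many steady states
for a generic force. We answer both questions for two dimensional compressible flows without vacuum.

Let $\Omega$ be a bounded connected domain with smooth boundary $\Gamma$ in the plane or in a flat
cylinder $\mathbf R\times\mathbf T$, where $\mathbf T$ is a circle. We consider the system
\begin{equation}\label{main}
\begin{array}{lcl}
\rho v\cdot\nabla v-\mu\Delta v-(\mu+\nu)\nabla\dv v+\nabla p(\rho)=\rho g & \mbox{in} & \Omega,\\
\dv(\rho v)=0 & \mbox{in} & \Omega,\\
n\cdot2\mu{\bf D}(v)\cdot\tau+f\,v\cdot\tau=b & \mbox{on} & \Gamma,\\
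n\cdot v=d & \mbox{on} & \Gamma,\\
\rho=\rho_{in} & \mbox{on} & \Gamma_{in}.
\end{array}
\end{equation}
Here ${\bf D}(v)$ is the symmetric gradient, $n$ is the outer normal and $\tau=n^\perp=(-n^{(2)},n^{(1)})$.
We assume $\mu>0$, $\lambda:=2\mu+\nu>0$ and $f\in C^\infty(\Gamma)$. The pressure is any function
$p\in C^1(0,\infty)$ with $p'>0$, for instance $p(\rho)=\rho^\gamma$.

The components of $\Gamma$ are divided into three fixed groups $\Gamma_{in}$, $\Gamma_{out}$,
$\Gamma_0$, on which respectively $d<0$, $d>0$ and $d=0$. The data are
$$
\D=(g,b,d,\rho_{in})\in C^1(\overline\Omega)\times C^2(\Gamma)\times C^3(\Gamma)\times C^1(\Gamma_{in}),
\qquad\rho_{in}>0 .
$$
Either $\Gamma_{in}$ and $\Gamma_{out}$ are both nonempty, or both are empty. In the second case we
call the domain \emph{closed}, and the datum $\rho_{in}$ is replaced by the mass $\int_\Omega\rho=M>0$.
By \emph{bounds for the data} we mean upper bounds for these norms, for $1/\rho_{in}$, and for $1/|d|$
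on $\Gamma_{in}\cup\Gamma_{out}$.

The setting includes an annulus and a periodic channel, both with any number of obstacles. The square
of \cite{Pi} with frictionless horizontal walls reduces to such a channel by reflection, provided the
reflected data are regular.

\begin{df}
A \emph{vacuum-free solution} is a pair $v\in W^1_2(\Omega)$, $\rho\in L_\infty(\Omega)$ with
${\rm ess\,inf}\,\rho>0$, $v\cdot n=d$, and $\int\rho=M$ in the closed case, such that
$$
\int_\Omega\rho v\cdot\nabla\varphi=\int_{\Gamma_{in}}\rho_{in}d\,\varphi
$$
for all $\varphi\in C^1(\overline\Omega)$ vanishing on $\Gamma_{out}$, and
$$
\int_\Omega 2\mu{\bf D}(v):{\bf D}(\phi)+(\nu\,\dv v-p(\rho))\,\dv\phi+\rho(v\cdot\nabla v-g)\cdot\phi
=\int_\Gamma(b-f\,v\cdot\tau)\,\phi\cdot\tau
$$
for all smooth $\phi$ with $\phi\cdot n=0$. We denote by $\Sol_K(\D)$ the set of those with
$1/K\le\rho\le K$ and $\|v\|_{W^1_2}\le K$.
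\end{df}

Our first result says that all these solutions are strong.

\begin{tw}\label{t1}
Let $(v,\rho)\in\Sol_K(\D)$. There are $q>1$, $\alpha>0$ and $C$, depending only on $K$, $\Omega$,
$\mu,\nu,f,p$ and bounds for the data, such that
\begin{equation}\label{est1}
\|v\|_{W^2_q}+\|\rho\|_{W^1_q}+\|v\|_{C^{1,\alpha}}+\|\rho\|_{C^\alpha}\le C,
\qquad\int_{B_r\cap\Omega}|\nabla\rho|^q\le Cr
\end{equation}
for every disc $B_r$ of radius $r\le1$.
\end{tw}

For $p(\rho)=\rho^\gamma$ this means that a solution of \cite{MPo} either has ${\rm ess\,inf}\,\rho=0$
or is strong. The solutions of \cite{La} are always strong when the data are as above. The second
inequality in (\ref{est1}) is what allows us to compare solutions.

\begin{df}
A vacuum-free solution with data $\D$ is \emph{structurally stable} if it has an open neighbourhood
$\mathcal V$ in $C^1\times C^0$ such that, for all data $\D'$ near $\D$, exactly one vacuum-free
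solution lies in $\mathcal V$, and this solution depends continuously on $\D'$.
\end{df}

\begin{tw}\label{t2}
Fix $b$, $d$ and $\rho_{in}$ (or $M$). For every $K$ there is an open dense set
$\mathcal O_K\subset C^1(\overline\Omega;\mathbf R^2)$ such that for $g\in\mathcal O_K$ the set $\Sol_K(\D)$
is finite and each of its elements is structurally stable. In particular, for a residual set of
forces every vacuum-free solution is structurally stable.
\end{tw}

The last theorem concerns existence. In case (b) the channel, the slip and inflow conditions and
the constant flow are those of \cite{Pi}, with periodic side conditions. The data $g$, $b$ and
$\rho_{in}$ need not be close to those of the constant flow.

\begin{tw}\label{t3}
Let $\mu+\nu>0$, let $f$ be constant and $\liminf_{\rho\to\infty}p(\rho)/\rho^\gamma>0$. Assume that

{\rm(a)} $\Omega$ is closed, $f>0$ and $\gamma>1$; or

{\rm(b)} $\Omega=(0,1)\times\mathbf T$, $d=Un^{(1)}$ with a constant $U>0$, $2f>U\max\rho_{in}$ and $\gamma>3$.

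\noindent
For $t\in[0,1]$ let $\D_t$ be obtained from $\D$ by replacing $g$, $b$, $\rho_{in}$ with $tg$, $tb$,
$t\rho_{in}+(1-t)\min\rho_{in}$. Then either (\ref{main}) has a strong vacuum-free solution, or there
are strong vacuum-free solutions for some data $\D_{t_k}$ with $\min\rho_k\to0$.

If $p(0+)=-\infty$, then the second alternative does not occur. In this case, for $g$ in an open
dense set, the total number of vacuum-free solutions is finite and odd.
\end{tw}

We do not treat solutions with vacuum, no-slip walls, or boundary components on which $d$ changes
sign. The new parts of the results are the Sobolev estimates in Theorem \ref{t1}, Theorem \ref{t2},
and the corresponding conclusions of Theorem \ref{t3}. The H\"older estimate is Lions' theorem
adapted to our boundary conditions, and in case (a) with singular pressure the existence of a
H\"older solution is essentially that of \cite{La}.

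Let us explain the difficulty. The function $w=\log\rho$ solves a damped transport equation.
The usual estimate for $\nabla w$ requires the damping to dominate $\|\nabla v\|_{L_\infty}$, unless all
trajectories leave the domain in a bounded time. Neither is true of a general large flow.
The loss is real: for $v=(x_1,-x_2)$ and $0<a<1$ the function $|x_2|^a$ solves $v\cdot\nabla w+aw=0$,
and it belongs to $W^1_q$ only for $q<1/(1-a)$.

We show that a planar flow which preserves a positive density stretches subexponentially
\emph{in the mean}, whatever the structure of its stagnation set. Any positive damping then suffices
for $q$ close to $1$. The starting point is the classical triangular form of the variational equation
in the plane, due to Diliberto \cite{Di}. Away from stagnation points the slow growth of the gradient
of a planar Hamiltonian flow is well known, see \cite{Ma}, \cite{BCM}. For $C^\infty$ maps, Yomdin
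\cite{Yo} bounded the growth of lengths by the entropy. We need a uniform estimate for $C^{1,\theta}$
fields with no assumption on their zeros.

In section \ref{prelim} we rewrite the system in terms of the effective viscous flux and solve the
transport equation. Section \ref{apriori} contains the estimate for the flow and the proof of
Theorem \ref{t1}. In section \ref{linear} we write the problem as a fixed point equation and study
the linear system for differences of solutions. The solution operator is not known to be
differentiable, so the Sard-Smale theorem used in \cite{FT} does not apply directly. In section
\ref{generic} we use instead a Lipschitz reduction to finite dimension. Theorem \ref{t3} is proved
in section \ref{exist}. Standard auxiliary results are collected in the Appendix.

\section{Preliminaries}\label{prelim}

We omit $\Omega$ in the notation of spaces and integrals. We write $v_\tau=v\cdot\tau$,
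$\nabla^\perp=(-\partial_2,\partial_1)$, $\rot v=\partial_1v^{(2)}-\partial_2v^{(1)}$ and
$V_s=\{u\in W^1_s:u\cdot n=0\}$. For matrices $|\cdot|$ is the operator norm.

As in \cite{Li}, \cite{MPo}, \cite{Pi}, we work with the vorticity and the effective viscous flux,
$$
\omega=\rot v,\qquad H=p(\rho)-\lambda\,\dv v .
$$
Let $\chi$ be the curvature, $\partial_\tau n=\chi\tau$. On $\Gamma$ we have
$2n\cdot{\bf D}(v)\cdot\tau=\omega+2\partial_\tau d-2\chi v_\tau$. With $\sigma=2\mu\chi-f$ and
$b_*=b-2\mu\partial_\tau d$ the weak momentum equation is therefore equivalent to
\begin{equation}\label{mom}
\int\mu\omega\,\rot\phi-H\,\dv\phi=\int\rho(g-v\cdot\nabla v)\cdot\phi+\int_\Gamma(\sigma v_\tau+b_*)\phi_\tau
\qquad(\phi\cdot n=0).
\end{equation}

Given $K$, let $P\in C^1(\mathbf R)$ be equal to $p(e^w)$ for $|w|\le\log2K$ and affine on the two remaining
half-lines. Fix $a\in(0,1]$ with $P'\ge\lambda a$. For a solution in $\Sol_{2K}$ the continuity equation
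becomes the following problem for $w=\log\rho$:
\begin{equation}\label{tr}
\lambda v\cdot\nabla w+P(w)=H\quad\mbox{in }\Omega,\qquad w=\log\rho_{in}\quad\mbox{on }\Gamma_{in}.
\end{equation}

We now solve (\ref{tr}) for a given $H\in C^{1/2}$ and a given log-Lipschitz field $v$ with $v\cdot n=d$.
Extend $v$ to the plane or the cylinder with the same regularity and compact support. Let $Y_t$ be
the flow of $-v$, and let $T(x)\in[0,\infty]$ be the first time at which $Y_t(x)\in\Gamma_{in}$. By uniqueness
of trajectories and the sign of $d$, we have $Y_t(x)\in\overline\Omega$ for $x\in\overline\Omega$ and $t\le T(x)$.
By transversality $T$ is continuous, and $T(x)\le C\,{\rm dist}(x,\Gamma_{in})$ near $\Gamma_{in}$.

Choose $w_0\in C^1(\overline\Omega)$ equal to $\log\rho_{in}$ on $\Gamma_{in}$, and put $T_N=\min(T,N)$.
Let $w_N(x)$ be the value at $x$ of the solution of $\lambda\dot w+P(w)=H$ along the trajectory of $v$,
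started at the point $Y_{T_N(x)}(x)$ with the value of $w_0$ at that point.

\begin{lem}\label{l1}
The functions $w_N$ converge uniformly to a continuous function $w=:\mathcal T(v,H)$ which solves (\ref{tr})
along every trajectory. The values of $P(w)$ lie in the convex hull of the values of $H$ and $P(\log\rho_{in})$.
For every $N>0$,
\begin{equation}\label{mod}
|w(x)-w(y)|\le Ce^{-aN}+C\max\big\{|Y_t(x)-Y_t(y)|^{1/2}:t\le\min(N,T(x),T(y))\big\}.
\end{equation}
If $v$ has Lipschitz constant $L$, then $w\in C^\alpha$ with $\alpha=\min(1/4,a/2L)$. The function $w$ depends
continuously in $C^0$ on $(v,H,\rho_{in})\in C^1\times C^1\times C^1$.
\end{lem}

\textbf{Proof.} The scalar equation contracts at the rate $a$. Hence the continuous functions $w_N$ are
uniformly bounded and $|w_N-w_{N'}|\le Ce^{-aN}$ for $N'>N$. This gives the convergence, the equation, the bound
on $P(w)$ and the continuous dependence.

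For (\ref{mod}) subtract the equations along two trajectories, up to the time $\min(N,T(x),T(y))$. If this time
is less than $N$, then one of the endpoints $x',y'$ lies on $\Gamma_{in}$. In that case
$|w(x')-w(y')|\le C|x'-y'|$, by the bound on $T$ and the regularity of $\rho_{in}$. The H\"older estimate
follows from (\ref{mod}) with $N=(2L)^{-1}\log(1/|x-y|)$. $\square$

\section{A priori estimates}\label{apriori}

\subsection{Estimate in $C^{1,\alpha}\times C^\alpha$}

\begin{lem}\label{l2}
If $(v,\rho)\in\Sol_{2K}(\D)$, then $\log\rho=\mathcal T(v,H)$ and
$$
\|\rho\|_{C^\alpha}+\|v\|_{C^{1,\alpha}}+\|H\|_{C^{1,\alpha}}+\|\omega\|_{C^{1,\alpha}}\le C,
$$
with $\alpha>0$ and $C$ depending on the same quantities as in Theorem \ref{t1}.
\end{lem}

\textbf{Proof. Step 1.} We have $\rho v\cdot\nabla v\in L_s$ for $s<2$. Lemma \ref{ell}(i) applied to (\ref{mom})
bounds $H$ and $\omega$ in $W^1_s$ for $s<2$; the mean of $H$ is bounded by its definition. By
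Lemma \ref{ell}(ii), $v$ is bounded in $W^1_s$ for all $s<\infty$. A second application of (i) bounds
$H$ and $\omega$ in $W^1_4\subset C^{1/2}$. Thus $\dv v$ is bounded, and $v$ is log-Lipschitz by Lemma \ref{ell}(iii).

Let $w=\mathcal T(v,H)$. The Jacobian of $Y_t$ is given by Liouville's formula \cite{DL}, so $w$ solves (\ref{tr})
also in the sense of distributions. By Lemma \ref{ren} the same is true of $\log\rho$, and $z=\log\rho-w$ has
zero trace on $\Gamma_{in}$. The same lemma gives
$$
0\le\int_{\Gamma_{out}}\rho z^2d=-\frac2\lambda\int\rho z\,\big(P(\log\rho)-P(w)\big)\le-2a\int\rho z^2 .
$$
Hence $\log\rho=w$.

\textbf{Step 2.} Let $\varpi$ be the modulus of continuity of $w$ and
$\Lambda(\ell)=1+\int_0^\ell\varpi(e^{-s})\,ds$. The quantity $1+\log(1/|Y_t(x)-Y_t(y)|)$ decreases at most
by a factor $e^{-Ct}$, as long as the distance is less than $1$. Taking $N=(2C)^{-1}\log(1+\ell)$ in (\ref{mod})
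we get $\varpi(e^{-\ell})\le C(1+\ell)^{-c}$ with $c>0$. Thus $\Lambda(\ell)/\ell\to0$ at a controlled rate.

Since $\lambda\,\dv v=P(w)-H$, Lemma \ref{ell}(iii) gives $|v(x)-v(y)|\le C\Lambda(\ell)|x-y|$ whenever
$|x-y|\ge e^{-\ell}$. Two trajectories that start at distance at most $e^{-\ell}$ therefore stay within
$e^{-\ell/2}$ up to the time $N=\ell/(2C\Lambda(\ell))$. By (\ref{mod}),
\begin{equation}\label{Lam}
\Lambda'(\ell)=\varpi(e^{-\ell})\le Ce^{-c\ell/\Lambda(\ell)}\le C_1\Lambda(\ell)^2/\ell^2 .
\end{equation}
Choose $\ell_0$ with $\Lambda(\ell_0)\le\ell_0/2C_1$. Integrating the inequality for $1/\Lambda$ we get
$\Lambda\le2\Lambda(\ell_0)$ everywhere. The first inequality in (\ref{Lam}) now shows that $w\in C^\alpha$.
The Schauder estimates in Lemma \ref{ell}(ii) and (i) give the remaining bounds. $\square$

\subsection{Estimate for the gradient of the flow}

The next lemma is the central point of the paper. We write $A_t=\nabla Y_t$, $J_t=\det A_t$ and
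$\Omega_t=\{x\in\Omega:T(x)>t\}$.

\begin{lem}\label{key}
Let $\theta,\eps\in(0,1)$ and $L\ge1$. Assume that $v\cdot n=d$, that the extension of $v$ satisfies
$\|v\|_{C^{1,\theta}}\le L$, and that
\begin{equation}\label{jac}
|\log J_t(x)|\le L+\eps t\qquad\mbox{for }t\ge0,\ x\in\Omega_t .
\end{equation}
Then for all $t\ge0$ and all discs of radius $r\le1$
\begin{equation}\label{keyest}
\int_{B_r\cap\Omega_t}|A_t|\,dx\le C(L,\theta,\eps,\Omega)\,r\,e^{15\eps t}.
\end{equation}
\end{lem}

\textbf{Proof.} We first bound $A_t$ in terms of the least speed on the trajectory. Next we show that fast
stretching at low speed occurs only where $\nabla v$ is invertible. The last two steps combine these facts.

\textbf{Step 1.} Fix $x\in\Omega_t$ with $v(x)\ne0$ and put $v_s=v(Y_s(x))$. The field is autonomous, so $A_sv_0=v_s$.
Comparing determinants we can write
$$
A_s\frac{v_0^\perp}{|v_0|^2}=\beta_sv_s+J_s\frac{v_s^\perp}{|v_s|^2},\qquad\beta_0=0 .
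$$
We differentiate this in $s$ and use $|\dot A_s\xi|\le L|A_s\xi|$, more precisely
$\dot A_s=-\nabla v(Y_s)A_s$. The terms containing $\beta_s$ cancel. Since $|\dot v_s|\le L|v_s|$ and
$|\dot J_s|\le2LJ_s$, we obtain $|\dot\beta_s|\le4LJ_s|v_s|^{-2}$. Together with (\ref{jac}) and $|v|\le L$ this gives
\begin{equation}\label{tri}
|A_t(x)|\le C(1+t)\,e^{\eps t}\,\frac{|v(x)|}{\min_{0\le s\le t}|v_s|^2}.
\end{equation}

\textbf{Step 2.} Fix $s_0\ge1$ so large that $2L\le\eps s_0$ and $2(1+Ls_0)\le e^{\eps s_0}$. Call a point
$y\in\Omega_{s_0}$ \emph{stretching} if $|A_{s_0}(y)|>e^{4\eps s_0}$. We claim that for some
$\delta=\delta(L,\theta,\eps)>0$ every stretching point satisfies
\begin{equation}\label{S}
Y_s(y)\in S:=\big\{x\in\Omega:\ |v(x)|\ge\delta\ \mbox{ or }\ |\det\nabla v(x)|\ge\eps^2\big\}
\qquad\mbox{for }0\le s\le s_0 .
\end{equation}

Indeed, suppose that $|v(Y_s(y))|<\delta$ and put $Q=-\nabla v(Y_s(y))$. The whole arc has length at most $C\delta$,
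so $-\nabla v$ differs from $Q$ by at most $C\delta^\theta$ along it. For $\delta$ small, the definition of a stretching
point and (\ref{jac}) give
$$
|e^{s_0Q}|\ge\tfrac12e^{4\eps s_0},\qquad|{\rm tr}\,Q|\le2\eps .
$$
Let $\xi$ be the largest real part of an eigenvalue of $Q$. The Schur triangular form shows that
$|e^{s_0Q}|\le(1+Ls_0)e^{s_0\xi}$, so $\xi\ge3\eps$. By the bound on the trace the eigenvalues are real,
and the second one is at most $-\eps$. Hence $|\det Q|\ge3\eps^2$, which proves (\ref{S}).

The set $\{|\det\nabla v|\ge\eps^2\}\cap\Omega$ is covered by a bounded number of discs on each of which
$|v(x)-v(y)|\ge\eps^2|x-y|/2L$. Consequently, for $0<\eta\le1$,
\begin{equation}\label{small}
|S\cap\{|v|<\eta\}|\le C\eta^2,\qquad\int_{S\cap\{|v|\ge\eta\}}|v|^{-2}\le C(1+|\log\eta|).
\end{equation}

\textbf{Step 3.} For $x\in\Omega_t$ let $x_k=Y_{ks_0}(x)$, $0\le k<\lfloor t/s_0\rfloor$. If none of these points is
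stretching, then $|A_t(x)|\le Ce^{4\eps t}$.

Suppose that some of them are. For $2\times2$ matrices $|A^{-1}|=|A|/\det A$. Hence over a step which starts at a
non-stretching point the speed changes by a factor between $e^{-6\eps s_0}$ and $e^{6\eps s_0}$.
Over any step it changes by a bounded factor. Every point of the trajectory is joined to a stretching $x_k$
by steps of the first kind and at most two further steps or parts of steps. Therefore
\begin{equation}\label{speed}
\min_{0\le s\le t}|v_s|\ge c\,e^{-6\eps t}\min\{|v(x_k)|:x_k\mbox{ is stretching}\}.
\end{equation}

Let $E$ be the set of $x\in\Omega_t$ for which some stretching $x_k$ has $|v(x_k)|<e^{-Lt}$. By (\ref{jac}),
(\ref{S}) and (\ref{small}), $|E|\le Ct\,e^{\eps t-2Lt}$. Since $|A_t|\le e^{Lt}$,
\begin{equation}\label{onE}
\int_{B_r\cap E}|A_t|\le e^{Lt}|B_r|^{1/2}|E|^{1/2}\le Cr\,e^{\eps t}.
\end{equation}
Let $\Psi=|v|^{-2}$ on $S\cap\{|v|\ge e^{-L(t+1)}\}$ and $\Psi=0$ elsewhere. Then $\int\Psi\le C(1+t)$ by (\ref{small}).
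If $x\notin E$ and $x_k$ is stretching, then (\ref{S}) gives
$|v(x_k)|^{-2}\le C\int_{ks_0}^{ks_0+1}\Psi(Y_s(x))\,ds$. By (\ref{tri}) and (\ref{speed}), for all $x\in\Omega_t\setminus E$,
\begin{equation}\label{point}
|A_t(x)|\le Ce^{4\eps t}+C(1+t)e^{13\eps t}\,|v(x)|\int_0^t\Psi(Y_s(x))\,ds .
\end{equation}

\textbf{Step 4.} We substitute $y=Y_s(x)$ and use (\ref{jac}):
$$
\int_{B_r\cap\Omega_t}|v(x)|\int_0^t\Psi(Y_s(x))\,ds\,dx
\le Ce^{\eps t}\int_\Omega\Psi(y)\int_0^t\big(|v|\,{\bf 1}_{B_r}\big)(Y_{-s}(y))\,ds\,dy .
$$
The inner integral on the right is the length, counted with multiplicity, of the part of a trajectory that lies
in $B_r$. During a time $1/4L$ the velocity on a trajectory changes by at most one third of its initial modulus.
Such an arc is a graph with bounded slope, so its length in $B_r$ is at most $Cr$. The inner integral is thus at
most $Cr(1+t)$. With (\ref{onE}) and (\ref{point}) we obtain the bound $Cr(1+t)^3e^{14\eps t}$, and (\ref{keyest})
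follows. $\square$

\subsection{Estimate in $W^2_q\times W^1_q$}

Later we shall need the estimate also for pairs that satisfy the continuity equation only approximately.

\begin{lem}\label{l4}
Let $v\in C^{1,\theta}$ with $v\cdot n=d$, let $H\in C^1$ and $w=\mathcal T(v,H)$. Assume that
\begin{equation}\label{defect}
{\sf e}:=\dv v+\lambda^{-1}(H-P(w))\quad\mbox{satisfies}\quad|{\sf e}|\le a/60 .
\end{equation}
Then $w\in W^1_q$ and $\int_{B_r\cap\Omega}|\nabla w|^q\le Cr$ for $r\le1$. The constants $q\in(1,2)$ and $C$ depend
only on $\Omega$, $\theta$, $\lambda$, $a$, $P$ and bounds for $\|v\|_{C^{1,\theta}}$, $\|H\|_{C^1}$ and the data.
\end{lem}

\textbf{Proof.} Liouville's formula and (\ref{tr}) give
\begin{equation}\label{Jw}
\log J_t(x)=w(x)-w(Y_t(x))-\int_0^t{\sf e}(Y_s(x))\,ds .
\end{equation}
So Lemma \ref{key} applies with $\eps=a/60$ and a suitable $L$. Put $q=1+a/4L$. As $|A_t|\le e^{Lt}$, we get
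\begin{equation}\label{Aq}
\int_{B_r\cap\Omega_t}|A_t|^q\le Cr\,e^{at/2}.
\end{equation}

The functions $T_N$ are Lipschitz, and $|\nabla T_N|\le C|A_{T_N}|$ by transversality at $\Gamma_{in}$.
Hence $w_N$ is Lipschitz. Differentiating the ordinary differential equation which defines it, we find
for almost every $x$
$$
|\nabla w_N|\le Ce^{-aT_N}|A_{T_N}|+C\int_0^{T_N}e^{-at}|A_t|\,dt
\le C+C\int_0^\infty e^{-at}{\bf 1}_{\Omega_t}|A_t|\,dt .
$$
The second inequality holds because $|A_t|$ changes by a bounded factor in unit time. By (\ref{Aq}) and Minkowski's
inequality, $\|\nabla w_N\|_{L_q(B_r\cap\Omega)}\le Cr^{1/q}$. We let $N\to\infty$. $\square$

\medskip
\textbf{Proof of Theorem \ref{t1}.} By Lemma \ref{l2} we may apply Lemma \ref{l4}, with ${\sf e}=0$. This gives the
bounds on $\nabla\rho$. Then $\dv v$ and $\rot v$ are bounded in $W^1_q$, so $v$ is bounded in $W^2_q$ by
Lemma \ref{ell}(ii). $\square$

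\medskip
We shall use Lemma \ref{l4} through the inequality
\begin{equation}\label{mult}
\big\|\,|u|\,|\nabla w|\,\big\|_{L_q}\le C\|u\|_{L_q}^{1-1/q}\|u\|_{W^1_q}^{1/q},
\end{equation}
which is Lemma \ref{trace} applied to $|u|^q$ and the measure $|\nabla w|^q\,dx$. In particular
$u\mapsto u\cdot\nabla w$ is compact from $W^1_q$ to $L_q$.

\section{The linearized system}\label{linear}

Throughout this section $K$ and bounds for the data are fixed. We put $\iota=1$ in the closed case and
$\iota=0$ otherwise; terms multiplied by $\iota=0$ are absent.

\subsection{The fixed point problem}

Let $v_d\in C^2$ be a linear extension of $d$ with $v_d\cdot n=d$. By Lemma \ref{l2} there is $L_0$ such that
$\|v\|_{C^1},\|H\|_{C^1}<L_0$ for all solutions in $\Sol_{2K}$. Let $\alpha$ be the smaller of the exponent of
Lemma \ref{l2} and the exponent given by Lemma \ref{l1} for fields with $\|v\|_{C^1}\le L_0$. Fix $\theta\in(0,\alpha)$ and let
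$$
\mathcal X=\{(\hat v,H)\in C^{1,\theta}\times C^1:\hat v\cdot n=0\}.
$$
We identify $X=(\hat v,H)$ with $(v,H)$, where $v=v_d+\hat v$. We define
$$
\langle\mathcal Au,\phi\rangle=\int\lambda\,\dv u\,\dv\phi+\mu\,\rot u\,\rot\phi+u\cdot\phi .
$$

For $X\in\mathcal X$ with $\|v\|_{C^1}\le L_0$ let $w=\mathcal T(v,H)$. By Lemma \ref{ell}(iv) there is a unique
$v'\in v_d+V_2$ such that for all $\phi\in V_2$
\begin{equation}\label{fix1}
\langle\mathcal Av',\phi\rangle=\int P(w)\,\dv\phi+\big(v+e^w(g-v\cdot\nabla v)\big)\cdot\phi
+\int_\Gamma(\sigma v_\tau+b_*)\phi_\tau .
\end{equation}
We put
\begin{equation}\label{fix2}
H'=P(w)-\lambda\,\dv v'-\lambda\iota\Big(\int e^w-M\Big),\qquad\Phi(X,\D)=(v-v',H-H').
\end{equation}

On bounded sets $w$ is bounded in $C^\alpha$. By Lemma \ref{ell}(i) and (ii), $H'$ and $\rot v'$ are then bounded
in $C^{1,\theta}$, and $v'$ is bounded in $C^{1,\alpha}$. Moreover $w$ depends continuously on $(X,\D)$ in $C^0$, hence
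in $C^\theta$. So $\Phi$ is continuous and is a compact perturbation of the identity of $\mathcal X$.

By Lemma \ref{l2} every solution in $\Sol_{2K}$ gives a zero of $\Phi$. Conversely, at a zero of $\Phi$ we have
$\dv(e^wv)=-\iota(\int e^w-M)e^w$. In the closed case integration shows that $\int e^w=M$. Hence every zero with
$|w|\le\log2K$ is a vacuum-free solution with $\rho=e^w$. The sets $\Sol_K(\D)$ are compact in $\mathcal X$. Their
union over a convergent sequence of data and its limit is compact as well.

We fix $q$ for which Lemma \ref{l4} applies to all $X$ in a neighbourhood of $\Sol_K(\D)$, for all data under consideration.

\subsection{The system for differences}

Let $X$ satisfy (\ref{defect}). We say that $z\in D_v$ and $v\cdot\nabla z=k$ if $z,k\in L_q$ and
$$
\int z\,\dv(\varphi v)+k\varphi=0\qquad\mbox{for all }\varphi\in C^1(\overline\Omega)\mbox{ vanishing near }\Gamma_{out}.
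$$
We give $D_v$ the graph norm. It contains all $z\in W^1_q$ that vanish on $\Gamma_{in}$.

These test functions are dense and invariant under the semigroup of composition with the forward flow, stopped at
$\Gamma_{out}$. Hence they form a core for its generator. By duality, $-v\cdot\nabla$ with domain $D_v$ generates the
semigroup $z\mapsto{\bf 1}_{\Omega_t}\,z\circ Y_t$ in $L_q$. By (\ref{Jw}) this semigroup has norm at most $e^{at/60}$ in
$L_q(e^w dx)$. Therefore, for every bounded function $\kappa\ge a$, the operator $v\cdot\nabla+\kappa:D_v\to L_q$ is an
isomorphism, and
\begin{equation}\label{res}
\|z\|_{L_q}\le C\|v\cdot\nabla z+\kappa z\|_{L_q}.
\end{equation}

Consider two points $X,\tilde X$ satisfying (\ref{defect}), and two sets of data $\D,\tilde\D$ which differ only in the force.
Put $\rho=e^w$ and
$$
\kappa=\frac1\lambda\int_0^1P'(sw+(1-s)\tilde w)\,ds\ge a,\qquad\hat\rho=\int_0^1e^{sw+(1-s)\tilde w}\,ds .
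$$
With this pair we associate a linear system for $(u,z,h)\in V_q\times D_v\times C^1$:
\begin{equation}\label{lin}
\begin{aligned}
&\langle\mathcal Au,\phi\rangle-\int\big(u\cdot\phi+\lambda\kappa z\,\dv\phi\big)-\int_\Gamma\sigma u_\tau\phi_\tau\\
&\qquad+\int\big[\rho(v\cdot\nabla u+u\cdot\nabla\tilde v)+\hat\rho z(\tilde v\cdot\nabla\tilde v-\tilde g)\big]\cdot\phi
=\int\rho h\cdot\phi\qquad\forall\phi\in V_{q'},\\
&v\cdot\nabla z+\dv u+u\cdot\nabla\tilde w+\iota\int\hat\rho z=0 .
\end{aligned}
\end{equation}
Subtracting (\ref{tr}), (\ref{fix1}) and (\ref{fix2}) for the two points, we see that
\begin{equation}\label{diff}
\Phi(X,\D)=\Phi(\tilde X,\tilde\D)\quad\Longrightarrow\quad(v-\tilde v,\ w-\tilde w,\ g-\tilde g)\mbox{ solves (\ref{lin}).}
\end{equation}
If moreover $v=\tilde v$ and $w=\tilde w$, then $H=\tilde H$ by (\ref{tr}).

When $X=\tilde X$ is a solution and $\D=\tilde\D$, system (\ref{lin}) is the linearization of (\ref{main}). We write it as
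$\mathcal L_X(u,z)=(\rho h,0)$, where $\mathcal L_X:V_q\times D_v\to V_{q'}^*\times L_q$. We call $X$
\emph{nondegenerate} if $\ker\mathcal L_X=0$.

\begin{lem}\label{l5}
Let $X\in\Sol_K(\D)$, and let $G\subset C^1$ be a finite dimensional space. Suppose that $X_k,\tilde X_k\to X$ in $\mathcal X$
and $\D_k,\tilde\D_k\to\D$. Let $(u_k,z_k,h_k)$ solve the system (\ref{lin}) of the $k$-th pair and converge weakly to
$(u,z,h)$ in $V_q\times L_q\times G$. Then $z\in D_v$ and $\mathcal L_X(u,z)=(\rho h,0)$. If $(u,z,h)=0$, then the convergence is strong.
\end{lem}

\textbf{Proof.} For large $k$ condition (\ref{defect}) holds, so (\ref{mult}) holds for $\tilde w_k$ with a uniform constant.
All coefficients of (\ref{lin}) except $\nabla\tilde w_k$ converge uniformly, and $\nabla\tilde w_k\rightharpoonup\nabla w$ in $L_q$.
By (\ref{mult}), $(u_k-u)\cdot\nabla\tilde w_k\to0$ in $L_q$. Also $u\cdot\nabla\tilde w_k\rightharpoonup u\cdot\nabla w$, first for
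smooth $u$ and then, by (\ref{mult}), for all $u\in W^1_q$. So we can pass to the limit in the weak form of both equations.

Suppose that the limit is zero, and put $\eta_k=\kappa_kz_k-\dv u_k$. By Lemma \ref{ell}(i) and the first equation, $\eta_k$ and
$\rot u_k$ are bounded in $W^1_q$. They converge weakly to zero, hence strongly in $L_q$. The second equation gives
$$
v_k\cdot\nabla z_k+\kappa_kz_k=\eta_k-u_k\cdot\nabla\tilde w_k-\iota\int\hat\rho_kz_k\longrightarrow0\quad\mbox{in }L_q .
$$
By (\ref{res}), $z_k\to0$ in $L_q$. Thus $\dv u_k\to0$ in $L_q$, and $u_k\to0$ in $W^1_q$ by Lemma \ref{ell}(ii). $\square$

\subsection{Solvability of the linear system}

For a finite dimensional $G\subset C^1$ let
$$
\mathcal N_X(G)=\{(u,z,h)\in V_q\times D_v\times G:\mathcal L_X(u,z)=(\rho h,0)\}.
$$

\begin{lem}\label{l6}
For $X\in\Sol_K(\D)$ the operator $\mathcal L_X$ is Fredholm of index zero. Consequently $\dim\mathcal N_X(G)\ge\dim G$,
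with equality if and only if
\begin{equation}\label{onto}
{\rm Range}\,\mathcal L_X+\{(\rho h,0):h\in G\}=V_{q'}^*\times L_q .
\end{equation}
There is a finite dimensional $G$ for which (\ref{onto}) holds.
\end{lem}

\textbf{Proof.} For $k\in L_q$ let $\mathcal Bk\in V_q$ be the gradient field with $\dv\mathcal Bk=k-|\Omega|^{-1}\int k$.
We substitute $u=u_1+\mathcal B(\kappa z)$, which is an automorphism of $V_q\times D_v$. It removes the term
$\lambda\kappa z\,\dv\phi$ from the first equation. By (\ref{mult}) and the compactness of imbeddings and traces,
$\mathcal L_X$ becomes a compact perturbation of
$$
(u_1,z)\mapsto(\mathcal Au_1,\ v\cdot\nabla z+\kappa z+\dv u_1).
$$
This operator is triangular, and it is invertible by Lemma \ref{ell}(iv) and (\ref{res}). The first two assertions follow.

Next, the second component of $\mathcal L_X$ maps onto $L_q$. Indeed, if $\int\rho k=0$, then $k$ is attained at $z=0$,
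$u=\rho^{-1}\mathcal B(\rho k)$, and this $u$ belongs to $V_q$ by (\ref{mult}). To obtain a function with $\int\rho k\ne0$
take $u=0$ and a smooth $z$ equal to $0$ on $\Gamma_{in}$ and $1$ on $\Gamma_{out}$. In the closed case take $z\equiv1$.

Finally, the functions $\rho h$ with $h\in C^1$ are dense in $V_{q'}^*$. So the left side of (\ref{onto}) is dense when $G$ is
replaced by $C^1$. Since the range is closed and has finite codimension, a finite dimensional $G$ suffices. $\square$

\section{Proof of Theorem \ref{t2}}\label{generic}

We first show that nondegenerate solutions are structurally stable. Then we show that forces for which all
solutions are nondegenerate are dense.

\textbf{Step 1: Local uniqueness and persistence.} Let $X\in\Sol_K(\D)$ be nondegenerate. We claim that
$\Phi(\cdot,\D')$ is injective on a fixed closed ball around $X$, for all $\D'$ near $\D$.

Otherwise there are $X_k\ne\tilde X_k$ tending to $X$, and $\D_k\to\D$, with $\Phi(X_k,\D_k)=\Phi(\tilde X_k,\D_k)$.
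By (\ref{diff}) their differences are nonzero solutions of (\ref{lin}) with $h=0$. Normalize them in $V_q\times L_q$ and
pass to a weak limit. By Lemma \ref{l5} the limit is a nonzero element of $\ker\mathcal L_X$, a contradiction.

By Lemma \ref{deg} the Leray-Schauder degree of $\Phi(\cdot,\D)$ on every small ball around $X$ is odd. Therefore, for $\D'$
near $\D$, the map $\Phi(\cdot,\D')$ has exactly one zero in such a ball. This zero is a vacuum-free solution. It depends
continuously on $\D'$, by uniqueness and compactness. By Lemma \ref{l2} and interpolation, any solution with data near $\D$
which is close to $X$ in $C^1\times C^0$ is close to it in $\mathcal X$. Hence $X$ is structurally stable.

\textbf{Step 2: Reduction to finite dimension.} From now on only the force varies, and we write $\Sol_K(g)$. Fix $g$ and
$X\in\Sol_K(g)$. Let $G$ satisfy (\ref{onto}), and put $m=\dim G=\dim\mathcal N_X(G)$. Choose a continuous linear map
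$\pi:V_q\times L_q\times G\to\mathbf R^m$ which is injective on $\mathcal N_X(G)$.

Let $\Sigma$ be the set of pairs $(X',g')$ with $g'\in g+G$ and $X'\in\Sol_K(g')$ that lie in a small closed neighbourhood of
$(X,g)$. It is compact. If the neighbourhood is small enough, then for any two elements of $\Sigma$, equal or not, every
solution of (\ref{lin}) with $h\in G$ satisfies
\begin{equation}\label{pi}
\|u\|_{W^1_q}+\|z\|_{L_q}+\|h\|_{C^1}\le C|\pi(u,z,h)| .
\end{equation}
If not, Lemma \ref{l5} would produce a nonzero element of $\mathcal N_X(G)$ annihilated by $\pi$.

For equal elements (\ref{pi}) says that $\pi$ is injective on $\mathcal N_{X'}(G)$. By Lemma \ref{l6}, condition (\ref{onto})
therefore holds at all $X'\in\Sol_K(g)$ near $X$. As $\Sol_K(g)$ is compact, a finite sum of such spaces gives one $G$ which
satisfies (\ref{onto}) at every point of $\Sol_K(g)$. We use this $G$ in what follows.

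For distinct elements, (\ref{diff}) and (\ref{pi}) show that the map
$$
\Sigma\ni(X',g')\mapsto\xi=\pi(v'-v,\ w'-w,\ g'-g)\in\mathbf R^m
$$
is injective. Here $v'$ and $w'$ denote the velocity and the logarithm of the density of $X'$. The image $Z$ of this map is
compact. Its inverse is continuous into $\mathcal X\times(g+G)$ and Lipschitz into $W^1_q\times L_q\times G$. In particular
$\Theta(\xi)=g'-g$ is a Lipschitz map from $Z$ to $G\simeq\mathbf R^m$. We extend it to a Lipschitz map on $\mathbf R^m$.

\textbf{Step 3: Degenerate solutions.} Almost every $\xi\in Z$ is a density point of $Z$ and a point of differentiability of
$\Theta$. Let $\xi$ be such a point, corresponding to $(X',g')$.

For each unit vector $\zeta$ there are $\xi_k\in Z$ with $\xi_k\to\xi$ and $(\xi_k-\xi)/|\xi_k-\xi|\to\zeta$. Divide the
differences of the corresponding solutions by $|\xi_k-\xi|$. These quotients are bounded by (\ref{pi}). By Lemma \ref{l5}, a
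weak limit $(u,z,h)$ belongs to $\mathcal N_{X'}(G)$, and it satisfies $\pi(u,z,h)=\zeta$ and $h=\nabla\Theta(\xi)\zeta$.
Since $\pi$ is injective on $\mathcal N_{X'}(G)$, it follows that
$$
h=\nabla\Theta(\xi)\,\pi(u,z,h)\qquad\mbox{for all }(u,z,h)\in\mathcal N_{X'}(G).
$$
If $X'$ is degenerate, then this space contains a nonzero element with $h=0$, and so $\det\nabla\Theta(\xi)=0$.

A Lipschitz map of $\mathbf R^m$ into itself sends null sets to null sets. By the area formula it also sends the set where
its Jacobian vanishes to a null set. Hence the forces of the degenerate elements of $\Sigma$ form a null subset of $g+G$.
(If $G=0$, then $X$ is nondegenerate and there is nothing to prove.)

\textbf{Step 4: Conclusion.} By compactness, finitely many of the sets $\Sigma$ contain all of $\Sol_K(g')$ for every
$g'\in g+G$ near $g$. So there are forces $g'$ arbitrarily close to $g$ for which all elements of $\Sol_K(g')$ are nondegenerate.

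Let $\mathcal O_K$ be the set of forces for which all elements of $\Sol_K$ are structurally stable. By Step 1 it is dense.
Every solution sufficiently close to a structurally stable one, with sufficiently close data, is itself structurally stable.
Hence $\mathcal O_K$ is open, by compactness. For $g\in\mathcal O_K$ the set $\Sol_K(g)$ is compact and discrete, thus finite.
The last assertion of the theorem holds for $g\in\bigcap_{K\in\mathbf N}\mathcal O_K$. $\square$

\section{Proof of Theorem \ref{t3}}\label{exist}

In case (a) put $U=0$ and $\bar\rho=M/|\Omega|$. In case (b) put $\bar\rho=\min\rho_{in}$. Let $\bar v=(U,0)$.
Then $(\bar v,\bar\rho)$ is a solution for the data $\D_0$.

\textbf{Step 1: Energy estimate.} Let $(v,\rho)$ be a vacuum-free solution for $\D_t$. It is strong by Theorem \ref{t1}.
Put $u=v-\bar v$ and
$$
\mathcal E(\rho)=\rho\int_{\bar\rho}^\rho\frac{p(s)-p(\bar\rho)}{s^2}\,ds\ge0 .
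$$
Then $\dv(\mathcal E(\rho)v)+(p(\rho)-p(\bar\rho))\,\dv u=0$. Testing the momentum equation with $u$ we get
\begin{equation}\label{ene}
\int2\mu|{\bf D}(u)|^2+\nu(\dv u)^2+\int_\Gamma\Big(f+\frac{\rho d}2\Big)|u|^2+\int_\Gamma\mathcal E(\rho)d
=t\int\rho g\cdot u+t\int_\Gamma b\,u_\tau ,
\end{equation}
where $|{\bf D}|^2={\bf D}:{\bf D}$. By our assumptions and the Korn inequality, the first three terms are bounded below by
$c\|u\|_{W^1_2}^2$. The integral of $\mathcal E(\rho)d$ is nonnegative on $\Gamma_{out}$ and bounded by the data on $\Gamma_{in}$.

Let $R=\max(1,\max\rho)$ and $Z=1+\|v\|_{W^1_2}$. For every $\eps>0$ we obtain $Z\le C(1+\|\rho\|_{L_{1+\eps}})$. Hence
\begin{equation}\label{Z}
Z\le C_\eps R^\eps\quad\mbox{in case (a)},\qquad Z\le CR\quad\mbox{in case (b)}.
\end{equation}

\textbf{Step 2: Bound on the pressure.} By Lemma \ref{l1}, $\|p(\rho)\|_{L_\infty}\le C+\|H\|_{L_\infty}$. We claim that
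\begin{equation}\label{anchor}
\|H\|_{L_\infty}\le C+{\rm osc}\,H .
\end{equation}
In case (a) this holds because $\min H\le p(\rho)\le\max H$ and $\rho$ takes the value $\bar\rho$.

In case (b) suppose that $\min H>p(\rho^*)$ for some $\rho^*>\max\rho_{in}$. Then $\dv v<0$ on the nonempty open set
$\{\rho<\rho^*\}$. Since $\int_\Gamma d=0$, we get the contradiction
$$
0>\int_{\{\rho<\rho^*\}}\dv v=\int\dv\big(\max(1,\rho/\rho^*)\,v\big)=\int_\Gamma\max(1,\rho/\rho^*)\,d\ge0 .
$$
So $\min H\le p(\max\rho_{in})$. The same argument with $\min(1,\rho/\rho_*)$ and $\rho_*<\bar\rho$ gives $\max H\ge p(\bar\rho)$.
This proves (\ref{anchor}).

Put $W=Z+\|H\|_{L_\infty}+\|\omega\|_{L_\infty}$. By Lemma \ref{ell}(ii), $\|v\|_{W^1_4}\le CW$. Given a small $\eps>0$,
interpolation shows that for $s>2$ close to $2$
$$
\|v\cdot\nabla v\|_{L_s}+\|v\|_{W^1_s}\le C_\eps Z^{2-\eps}W^\eps .
$$
Lemma \ref{ell}(i), the imbedding $W^1_s\subset L_\infty$ and (\ref{anchor}) yield $W\le C_\eps RZ^{2-\eps}W^\eps$. Thus
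$$
\|p(\rho)\|_{L_\infty}\le C_\eps(RZ^2)^{1/(1-\eps)} .
$$
By (\ref{Z}) the right side is at most $CR^{\gamma'}$ with some $\gamma'<\gamma$. So $R$, $Z$ and $\|p(\rho)\|_{L_\infty}$ are
bounded, uniformly in $t$ and locally uniformly in $g$. If $p(0+)=-\infty$, this also bounds $\rho$ away from zero.

\textbf{Step 3: The constant flow.} For $t=0$ the right side of (\ref{ene}) vanishes, and $\mathcal E(\rho)=0$ on $\Gamma_{in}$.
Hence $u=0$, and then $\rho=\bar\rho$. So the constant flow is the only vacuum-free solution for $\D_0$.

It is also nondegenerate. Let $(u,z)$ belong to the kernel of the linearization; here $\kappa$ is a constant and $\nabla w=0$.
By Lemma \ref{ell}(i), $\kappa z-\dv u$ and $\rot u$ belong to $W^1_q\subset L_2$. The second equation in (\ref{lin}) then gives
$U\partial_1z+\kappa z\in L_2$. Hence $z\in L_2$ and $u\in W^1_2$. In case (a) the same equation gives $\int z=0$. Testing with $u$ we get
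$$
\int2\mu|{\bf D}(u)|^2+\nu(\dv u)^2+\int_\Gamma\Big(f+\frac{\bar\rho d}2\Big)|u|^2
+\frac{\lambda\kappa U}2\int_{\Gamma_{out}}z^2=0 .
$$
Thus $u=0$ and $z$ is constant. Since $z$ has zero mean or vanishes on $\Gamma_{in}$, we have $z=0$.

\textbf{Step 4: Continuation.} Suppose that the second alternative of the theorem fails. By Step 2, all vacuum-free solutions
for $\D_t$, $t\in[0,1]$, belong to $\Sol_K$ for one $K$. Consider $\Phi(X,\D_t)$ on the bounded, relatively open set of pairs $(X,t)$
defined by
$$
\|X\|_{\mathcal X}<C,\qquad\|v\|_{C^1}<L_0,\qquad\|\mathcal T(v,H)\|_{L_\infty}<\log2K,
$$
with $C$ large. A zero in the closure of this set is a vacuum-free solution. It therefore belongs to $\Sol_K$ and lies in the set itself.
So the degree is independent of $t$. For $t=0$ it is odd, by Step 3 and Step 1 of section \ref{generic}. Hence there is a
solution for $t=1$.

Finally let $p(0+)=-\infty$. Then $K$ can be chosen locally independent of $g$. By section \ref{generic}, the forces for which all
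vacuum-free solutions are structurally stable form an open dense set. On this set the number of solutions is finite and locally
constant. For a dense set of forces all solutions are nondegenerate. Their local degrees are odd and have an odd sum, so their
number is odd. $\square$

\section{Appendix}

\begin{lem}[elliptic estimates]\label{ell}
Let $1<s<\infty$ and $0<\theta<1$.

{\rm(i)} Suppose that $\zeta,H\in L_{s_1}$ for some $s_1>1$, and that
$\int\zeta\,\rot\phi-H\,\dv\phi=\int F\cdot\phi+\int_\Gamma\beta\phi_\tau$ for all smooth $\phi$ with $\phi\cdot n=0$. Then
\begin{align*}
\|\zeta\|_{W^1_s}+\|\nabla H\|_{L_s}&\le C\big(\|F\|_{L_s}+\|\beta\|_{W^{1-1/s}_s(\Gamma)}\big),\\
\|\zeta\|_{C^{1,\theta}}+\|\nabla H\|_{C^\theta}&\le C\big(\|F\|_{C^\theta}+\|\beta\|_{C^{1,\theta}(\Gamma)}\big).
\end{align*}

{\rm(ii)} Let $v\in W^1_{s_1}$ and $v\cdot n=d$. If $\mathcal Y$ is one of the spaces $L_s$, $W^1_s$, $C^\theta$, then
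$$
\|v\|_{\mathcal Y}+\|\nabla v\|_{\mathcal Y}\le C\big(\|\dv v\|_{\mathcal Y}+\|\rot v\|_{\mathcal Y}+\|v\|_{L_1}+\|d\|_{C^3}\big).
$$

{\rm(iii)} Suppose in addition that $\dv v$ is bounded and its oscillation on sets of diameter $r$ is at most $\varpi(r)$, with
$\varpi$ bounded and nondecreasing. Then
$$
|v(x)-v(y)|\le Cr\Big(1+\int_r^1\varpi(t)\frac{dt}t\Big),\qquad r=|x-y|\le1,
$$
where $C$ depends on bounds for $\|\dv v\|_{L_\infty}$, $\|\rot v\|_{C^{1/2}}$, $\|v\|_{L_1}$ and $\|d\|_{C^3}$.

{\rm(iv)} The operator $\mathcal A:V_s\to V_{s'}^*$ is an isomorphism.
\end{lem}

\textbf{Proof.} In (i) take $\phi=\nabla^\perp\psi$ with $\psi|_\Gamma=0$. Then $\zeta$ is the very weak solution of
$-\Delta\zeta=\rot F$, $\zeta|_\Gamma=\beta$, and $\nabla H=F+\nabla^\perp\zeta$. The $L_s$ and Schauder estimates \cite{ADN} apply.
Part (ii) follows from the same estimates for the Neumann and Dirichlet problems, through the Helmholtz decomposition.
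The harmonic part of this decomposition lies in a finite dimensional space of smooth fields.

In (iii) the field $v-\mathcal B(\dv v)$ has constant divergence, so it is Lipschitz by (ii). The kernel $k(x,\xi)$ of $\mathcal B$ is
the gradient of the Neumann function. It satisfies $|k|\le C|x-\xi|^{-1}$ and $|\nabla_xk|\le C|x-\xi|^{-2}$, and it annihilates
constants. Hence we may subtract $\dv v(x)$ under the integral that represents $\mathcal B(\dv v)(x)-\mathcal B(\dv v)(y)$.
Splitting this integral at $|x-\xi|=Cr$ gives the estimate.

Part (iv) for $s=2$ follows from (ii) and the Lax-Milgram lemma. For $s>2$, by (ii) and the Hahn-Banach theorem, every functional on
$V_{s'}$ has the form $\int h_1\dv\phi+h_2\,\rot\phi+h_3\cdot\phi$ with $h_i\in L_s$. By (i) and (ii) the Lax-Milgram solution then
belongs to $V_s$. The case $s<2$ follows by duality. $\square$

\begin{lem}[renormalization]\label{ren}
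Let $v\in W^1_s$, $s>2$, with $\dv v\in L_\infty$. Let $z\in L_\infty$ be such that
$v\cdot\nabla z:=\dv(zv)-z\,\dv v\in L_\infty$. Then $z$ has a unique bounded trace on $\{v\cdot n\ne0\}$ such that, for all
$\beta\in C^1(\mathbf R)$ and $\varphi\in C^1(\overline\Omega)$,
$$
\int\beta(z)\,\dv(\varphi v)+\varphi\,\beta'(z)\,v\cdot\nabla z=\int_\Gamma\beta(z)\,\varphi\,v\cdot n .
$$
\end{lem}

This is the theorem of DiPerna and Lions \cite{DL}, in the form with boundary terms due to Boyer \cite{Bo}. The product rule for
$v\cdot\nabla$ and for the traces follows by polarization.

\begin{lem}[trace inequality]\label{trace}
If a nonnegative measure $\mathfrak m$ on $\Omega$ satisfies $\mathfrak m(B_r)\le C_0r$ for all discs, then
$\int|\varphi|\,d\mathfrak m\le C(\Omega)\,C_0\|\varphi\|_{W^1_1}$.
\end{lem}

See \cite{MZ}; the version in $\Omega$ is obtained by extending $\varphi$.

\begin{lem}[local degree]\label{deg}
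Let $\Phi$ be a continuous compact perturbation of the identity on a closed ball in a Banach space. If $\Phi$ is injective and
vanishes at the centre, then its Leray-Schauder degree with respect to $0$ is odd.
\end{lem}

\textbf{Proof.} Place the centre at the origin. The homotopy $\Phi(X/(1+t))-\Phi(-tX/(1+t))$, $t\in[0,1]$, has no zeros on the
sphere and ends at an odd map. Borsuk's theorem applies, see \cite{De}. $\square$

\end{document}
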